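\documentclass[aps,pre,onecolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Ot}{\tilde O}
\newcommand{\dd}{{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Corrections to anomalous diffusion in nonlinear oscillators with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An undamped oscillator with potential ${\mathcal U}(x)\sim x^{2n}$ and a white-noise frequency gains energy as $t^{n/(n-1)}$. We determine the corrections to this law. For every even polynomial potential, we prove that all moments have complete long-time expansions in powers of $t^{-1/(2n-2)}$ and of $\ln t$. For a pure power potential, the first correction is a shift of time. The mean energy also contains a non-perturbative term $t^{-1/2}$, with the same exponent for all $n$ and an extra logarithm for $n=3$. Its amplitude is nonzero and independent of the initial state. For the Duffing oscillator, the first correction is of order $t\ln t$ and is found in closed form.
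\end{abstract}
\maketitle

\section{Introduction}

A random modulation of its frequency feeds energy into an oscillator. If the restoring force is linear, the energy grows exponentially \cite{bourret}. A stiffening force slows this growth to a power law. The standard model of this effect is
\begin{equation}
\ddot x+\xi(t)\,x+{\mathcal U}'(x)=0,\qquad \av{\xi(t)\xi(t')}=\D\,\delta(t-t'),
\label{model}
\end{equation}
where $\xi$ is a centered Gaussian white noise and ${\mathcal U}$ is an even polynomial with leading term $x^{2n}/2n$, $n\ge2$.

Mallick and Marcq \cite{MM} analyzed Eq.~(\ref{model}) under the assumption that the phase becomes uniformly distributed. They obtained $\av E\simeq D_1t^{n/(n-1)}$ for the energy, the constant $D_1$, and the limiting distribution. They left open the calculation of the subleading corrections. Later work extended the leading law to Ornstein--Uhlenbeck noise \cite{MM2}, to general Gaussian spectra \cite{Mallick}, and to additive dichotomous noise \cite{MD}. Leading-order limit theorems have been proved for related models of stochastic acceleration \cite{SdB,DFKY}. We know of no result for Eq.~(\ref{model}) beyond the leading order. The difficulty is that averaging is valid only at high energy, whereas the corrections also depend on low energies, where there is no small parameter.

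In the present work, we solve this problem with no assumption on the phase and for any noise amplitude. Theorem~\ref{thm1} gives a long-time expansion to all orders. Theorem~\ref{thm2} gives the first terms of the energy moments for ${\mathcal U}=x^{2n}/2n$. For example, the cubic oscillator started at $z\ne0$ obeys, for every $\varepsilon>0$,
\begin{equation}
\av E=D_1\left[t^2+2u_1(z)\,t+2u_2(z)-4\Theta\,t^{-1/2}\right]+O(t^{-1+\varepsilon}),
\label{cubic}
\end{equation}
where $u_1$ and $u_2$ solve Poisson equations and $\Theta>0$ is a constant. Theorem~\ref{thm3} shows that a linear restoring force adds an explicit term of order $t\ln t$.

We expand the resolvent at low frequency, a strategy due to Jensen and Kato \cite{JK} and applied to damped kinetic equations with decaying potentials in Ref.~\cite{Wang}. High-energy correctors like ours appear in Ref.~\cite{HM}. The use of H\"ormander's inequality \cite{Hor} uniformly in a parameter is in the spirit of Ref.~\cite{BL}.

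The plan is the following. Section~\ref{sec:lin} gives an estimate for the linear oscillator. Section~\ref{sec:gen} establishes the expansion for a general potential. The first terms are calculated in Sec.~\ref{sec:deg} for a pure power and in Sec.~\ref{sec:duff} for the Duffing oscillator. Section~\ref{sec:conc} concludes. Two technical propositions are proved in the Appendices.

\section{The linear oscillator with parametric noise}
\label{sec:lin}

Let $v=\dot x$, $B=x\partial_v$ and $S=\frac{\D}{2}B^2$. We write $\|\cdot\|$ for the norm of $L^2(\dd x\,\dd v)$, and $C$ for positive constants. The generator of $\ddot x+\xi x=0$ is $L_0=v\partial_x+S$. We need the instability of this equation in the form of a spectral gap.

Put $c=(\D/4)^{1/3}$, $X=cx$, $y=v+cx$ and $Q=X^2+y^2$. Direct calculation gives
\[
L_0Q=2cQ,\qquad L_0\ln Q=2c\,(y^2-X^2)^2/Q^2 .
\]
The mean increment of $\ln Q$ in unit time is thus a non-negative continuous function of the initial direction. It cannot vanish, because $x\neq0$ on the lines $y=\pm X$, so that the noise moves $v/x$ off them. It therefore has a positive lower bound. The increment also has uniformly bounded exponential moments. Hence, for small $s>0$, $e^{tL_0}Q^{-s}\le Ce^{-t/C}Q^{-s}$.

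The adjoint of $L_0$ is obtained by $v\to-v$, which changes $Q$ by a bounded factor, so it obeys the same bound. Schur's test gives $\|e^{tL_0}\|\le Ce^{-t/C}$. Consequently, for smooth $f$ of compact support,
\begin{equation}
\|f\|\le C\,\|(\lambda-L_0)f\|\qquad({\rm Re}\,\lambda\ge0).
\label{gap}
\end{equation}

\section{The general nonlinear oscillator}
\label{sec:gen}

\subsection{Energy-angle variables}

Let $z=(x,v)$ and $E=v^2/2+{\mathcal U}(x)$. The It\^o and Stratonovich rules agree for Eq.~(\ref{model}), and its generator is
\[
L=A+S,\qquad A=v\partial_x-qB,\qquad q={\mathcal U}'(x)/x .
\]
The random flow preserves area. Since $LE=\D x^2/2$, the moments of $E$ grow at most polynomially. The Fokker--Planck operator $L^*=-A+S$ is obtained from $L$ by $v\to-v$, so all estimates for $L$ hold for $L^*$.

The origin is a fixed point and is excluded as an initial state. Elsewhere, $B$, $[A,B]=v\partial_v-x\partial_x$ and $[A,[A,B]]$ span the plane. Thus $\lambda-L$ and $\partial_t-L$ are hypoelliptic for $z\ne0$ \cite{Hor}. All functions of $z$ below are smooth for $z\neq0$ and square integrable near $0$. When $f$ and $Lf$ are both of this kind, Green's formula has no contribution from the origin (Appendix~\ref{appA}). We write $(f,g)=\int fg\,\dd x\,\dd v$.

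We shall use the constants
\[
\beta=\frac1{n-1},\qquad \delta=\frac{n+1}{n-1},\qquad \nu=\frac\delta2-1\in\left(-\tfrac12,\tfrac12\right],\qquad \nu_-=\min(\nu,0),
\]
and the radial variable $r$ defined by
\begin{equation}
r^2=\frac4\sigma E^{\frac{n-1}n},\qquad
\sigma=\D\,\frac{(n-1)^2}{n^2}(2n)^{1/n}\,
\frac{\int_0^1s^2\sqrt{1-s^{2n}}\,\dd s}{\int_0^1(1-s^{2n})^{-1/2}\,\dd s}.
\label{defr}
\end{equation}
At large $E$, let $\theta\in[0,2\pi)$ be the angle variable, with $\theta=0$ at $x=0$, $v>0$. Let $\Pi$ denote the average over $\theta$. Rescaling $x$ by $E^{1/2n}$ and $v$ by $E^{1/2}$ shows that
\begin{equation}
A=\Omega(r)\,\partial_\theta,\qquad B=a\,\partial_r+\frac br\,\partial_\theta,\qquad
\dd x\,\dd v=\mu(r)\,\dd r\,\frac{\dd\theta}{2\pi}.
\label{coords}
\end{equation}
Here $\Omega/r$, $\mu/r^{\delta-1}$, $a$ and $b$ are smooth functions of $r^{-2\beta}$ near $0$, and $a,b$ also depend smoothly on $\theta$. The first two have positive limits $\Omega_0$ and $\mu_0$. The choice (\ref{defr}) makes $\frac\D2\Pi a^2\to1$. On functions of $r$, the leading part of $\Pi S$ is therefore
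\[
\Delta=\partial_r^2+\frac{\delta-1}{r}\,\partial_r ,
\]
which is the averaged operator of Ref.~\cite{MM}.

Let $\rho\ge1$ be a smooth nondecreasing function of $E$ that equals $r$ at large $E$, and put $\|f\|_k=\|\rho^kf\|$. The notation $f=O(r^\gamma)$ refers to the root mean square of $f$ on the shells $\Sigma_R=\{R\le r\le2R\}$. Finally, $\chi(r)$ is a smooth cutoff, equal to $1$ at large $r$ and supported where Eq.~(\ref{coords}) holds.

\subsection{The resolvent and the Poisson equation}
\label{sec:poisson}

The next two statements control the low energies. They are proved in Appendices \ref{appA} and \ref{appB}.

\begin{proposition}\label{prop1}
For every $k\ge0$ there is $C_k$ such that, for ${\rm Re}\,\lambda>0$,
\[
\|(\lambda-L)^{-1}g\|_k\le C_k\left(|\lambda|+|\lambda|^{-1}\right)^{C_k}\|g\|_{k+2}.
\]
\end{proposition}

\begin{proposition}\label{prop2}
If $g=O(r^{-k-2})$ with $k\ge2$, and $\int g=0$, then $Lf=g$ has a solution $f=O(r^{-k})$. Every solution of polynomial growth differs from it by a constant.
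\end{proposition}

We can now solve $Lf=g$ whenever $g$ is asymptotic to a series of terms $r^\gamma(\ln r)^l\varphi(\theta)$. The mean of the leading term is removed by inverting $\Delta$, which gives a term of degree $\gamma+2$. What is left at that order has zero mean. It is removed by inverting $\Omega_0r\partial_\theta$, which gives a term of degree $\gamma-1$. We repeat this until the residual decays as fast as desired, and multiply the sum by $\chi$.

It remains to cancel the integral of the residual. Green's formula reads
\begin{equation}
\int_{r\le R}Lf=\frac\D2\,\mu(R)\,\Pi(aBf)(R).
\label{flux}
\end{equation}
Let $H_0=r^{-2\nu}$, or $H_0=\ln r$ if $\nu=0$, so that $\Delta H_0=0$. The procedure above extends $H_0$ to a function $H$ with $LH$ rapidly decaying. By Eq.~(\ref{flux}),
\begin{equation}
\int LH=-2\nu\mu_0\quad(\nu\ne0),\qquad \int LH=\mu_0\quad(\nu=0).
\label{fluxH}
\end{equation}
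Adding a multiple of $H$ cancels the integral, and Proposition~\ref{prop2} then gives an exact solution.

\subsection{The Laplace transform of the distribution}
\label{sec:laplace}

Let $P_0$ be real and smooth, with compact support away from the origin. Let $P_t$ solve the Fokker--Planck equation with this initial value. Its Laplace transform is $\hat P=(\lambda-L^*)^{-1}P_0$.

We construct an approximation to $\hat P$ for small $\lambda$ with $|\arg\lambda|\le3\pi/4$. An \emph{expansion} will mean an asymptotic series in $\lambda^s(\ln\lambda)^l$, with $s\in\frac\beta2\mathbb Z$ bounded below and finitely many $l$ for each $s$. The symbol $\Ot$ denotes a bound up to a power of $|\ln\lambda|$.

\emph{High energies.} The averaged equation has the fundamental solution $(4t)^{-\delta/2}e^{-r^2/4t}\times2/[\mu_0\Gamma(\delta/2)]$. Its Laplace transform is
\[
G_0=\lambda^\nu W_0(Y),\qquad Y=\sqrt\lambda\,r,\qquad W_0=\frac{Y^{-\nu}K_\nu(Y)}{2^\nu\Gamma(\nu+1)\mu_0},
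\]
where $K_\nu$ and, below, $I_\nu$ are the modified Bessel functions. With the measure $\mu_0r^{\delta-1}\dd r$ and $\gamma\ge-1$,
\begin{equation}
(r^\gamma,G_0)=2^\gamma\,\Gamma\!\left(1+\tfrac\gamma2\right)\frac{\Gamma(\frac{\delta+\gamma}2)}{\Gamma(\frac\delta2)}\,\lambda^{-1-\gamma/2}.
\label{momG}
\end{equation}

Let ${\mathcal W}$ be the class of functions holomorphic in $|\arg Y|<\pi/2$ with two properties. At infinity they are $O(|Y|^Ce^{-{\rm Re}\,Y})$ in closed subsectors. Near $0$ they are convergent series in $Y^\gamma(\ln Y)^l$, with $l$ bounded, $\gamma\in\beta\mathbb Z$ and $\gamma\ge-\max(2\nu,0)$. This class contains $W_0$ and is stable under $Y\partial_Y$ and multiplication by $Y^2$. Splitting the integral at $|Y|=1$ gives
\begin{equation}
(F,\chi\lambda^\nu W)=\Ot\left(|\lambda|^{-1-\gamma/2}+|\lambda|^{\nu_-}\right)\qquad\hbox{for }W\in{\mathcal W},\ F=O(r^\gamma).
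\label{size}
\end{equation}

We seek a finite sum
\begin{equation}
\G=\chi(r)\,\lambda^\nu\sum_{j\ge0}r^{-j\beta}W_j(\sqrt\lambda\,r,\theta),
\label{ansatz}
\end{equation}
where each $W_j$ is a finite sum of elements of ${\mathcal W}$ multiplied by smooth functions of $\theta$. We start with $W_0$. Suppose that, at some stage, the leading term of $r^2(\lambda-L^*)\G$ is $\lambda^\nu r^{-j\beta}T(Y,\theta)$. For $j=0$ we have $\Pi T=0$. For $j>0$, we cancel $\Pi T$ by adding $\lambda^\nu r^{-j\beta}Y^{j\beta}Z(Y)$, where $(1-\Delta_Y)Z=\tau$ and $\tau=-Y^{-j\beta-2}\,\Pi T$. With ${\mathcal I}=Y^{-\nu}I_\nu$ and ${\mathcal K}=Y^{-\nu}K_\nu$, we take
\[
Z={\mathcal K}(Y)\int_1^Y{\mathcal I}\,\tau\,y^{\delta-1}\dd y+{\mathcal I}(Y)\int_Y^\infty{\mathcal K}\,\tau\,y^{\delta-1}\dd y .
\]
The behavior of Bessel functions at $0$ and $\infty$ shows that $Y^{j\beta}Z\in{\mathcal W}$. What is left at order $j$ has zero mean. We cancel it with a term of order $r^{-j\beta-3}$, by inverting $\Omega_0r\partial_\theta$. Each step gains a factor $r^{-\beta}$.

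The residual $e=(\lambda-L^*)\G$ is then a finite sum of terms $\lambda^\nu c(r,\theta)W(\sqrt\lambda\,r)$ with $W\in{\mathcal W}$. The functions $c$ do not depend on $\lambda$, vanish at low energy, and decay like as high a power of $1/r$ as we wish. Fix $N$ and $k$. Inserting the series of $W$ at $0$, and taking enough terms in Eq.~(\ref{ansatz}), we obtain an expansion of $e$ with error $O(|\lambda|^N)$ in the norm $\|\cdot\|_k$. Its exponents satisfy $s\ge\nu_-$, and its coefficients decay at any prescribed polynomial rate.

\emph{Low energies.} Fix a smooth bump $h$ with $\int h=1$. If $g$ decays fast enough, Proposition~\ref{prop2} gives $g_1$ such that
\[
g=\left(\textstyle\int g\right)h-L^*g_1=\left(\textstyle\int g\right)h+(\lambda-L^*)g_1-\lambda g_1 .
\]
Iterating, we obtain polynomials $c_g(\lambda)$ and $\ell_g(\lambda,z)$ in $\lambda$ with
\begin{equation}
g=c_g\,h+(\lambda-L^*)\ell_g+O(|\lambda|^N)
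\label{reduce}
\end{equation}
in the norm $\|\cdot\|_k$. We apply this to $P_0$ and to each coefficient of $e$. Then Eq.~(\ref{reduce}) also holds for $g=e$, with finite expansions $c_e$ and $\ell_e=\Ot(|\lambda|^{\nu_-})$.

Integrating it over the plane gives $c_e=\lambda\int(\G-\ell_e)+O(|\lambda|^N)$. This is $1+o(1)$, by Eqs.~(\ref{momG}) and (\ref{size}). Hence ${\mathcal C}(\lambda)=c_{P_0}/c_e$ has an expansion, and ${\mathcal C}=\int P_0+o(1)$. For ${\rm Re}\,\lambda>0$ we arrive at
\begin{equation}
\hat P={\mathcal C}(\lambda)\,(\G-\ell_e)+\ell_{P_0}+(\lambda-L^*)^{-1}e_N,\qquad \|e_N\|_k=O(|\lambda|^N),
\label{structure}
\end{equation}
where $e_N$ is holomorphic in the whole sector. By Proposition~\ref{prop1}, the last term is as small as we wish when $N$ is large.

\subsection{The long-time expansion}

We call an observable $F$ \emph{admissible} if it is smooth in the plane and asymptotic at infinity to a series $\sum_{j\ge0}r^{\gamma-j\beta}\varphi_j(\theta)$, with $\gamma\in\beta\mathbb Z$ and $\gamma\ge-1$. Polynomials in $(x,v)$ are admissible, and so are $\rho^{\pm1}$. Let $M(t)=(F,P_t)$, so that $\hat M=(F,\hat P)$.

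The pairing $(F,\G)$ has an expansion. Indeed, a rapidly decaying part of $F$ is treated like $e$ above. The other terms reduce to
\[
\int_1^\infty r^sW(\sqrt\lambda\,r)\,\dd r=\lambda^{-(s+1)/2}\int_{\sqrt\lambda}^\infty Y^sW(Y)\,\dd Y,
\]
and the last integral is expanded with the series of $W$. By Eq.~(\ref{structure}), $\hat M$ has an expansion to all orders, and
\begin{equation}
\hat M=\left(\textstyle\int P_0\right)\Pi\varphi_0\,(r^\gamma,G_0)+o(|\lambda|^{-1-\gamma/2}).
\label{lead}
\end{equation}

This expansion may be differentiated $j$ times in ${\rm Re}\,\lambda>0$, for any $j$. For the holomorphic remainders, this follows from Cauchy's inequalities. For the last term of Eq.~(\ref{structure}), we use $\partial_\lambda(\lambda-L^*)^{-1}=-(\lambda-L^*)^{-2}$ and Proposition~\ref{prop1}. The power of $\lambda$ that is lost depends on $j$ and $F$, but not on $N$.

At large $|\lambda|$ we write
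\[
\hat P=\sum_{i<J}\lambda^{-i-1}(L^*)^iP_0+\lambda^{-J}(\lambda-L^*)^{-1}(L^*)^JP_0 .
\]
Proposition~\ref{prop1}, with $J$ large, gives $\hat M^{(j)}=O(|\lambda|^{-2})$ for $j\ge1$, uniformly in ${\rm Re}\,\lambda>0$.

We now subtract from $\hat M$ the terms of its expansion with $s\le j-2$. The $j$th derivative of the difference is $O(|\lambda|^{-2})$ near $0$, and is integrable at infinity on vertical lines. Its inverse Laplace transform, taken on the line ${\rm Re}\,\lambda=1/t$, is $O(t)$. Dividing by $t^j$, we find that $M(t)$ is given, up to $O(t^{1-j})$, by the termwise rule
\begin{equation}
\lambda^s(\ln\lambda)^l\ \longmapsto\ \partial_s^l\,\frac{t^{-s-1}}{\Gamma(-s)} .
\label{rule}
\end{equation}
Thus $M$ has an expansion to all orders in $t$. It can be differentiated termwise, because $M'$ is the same quantity with $P_0$ replaced by $L^*P_0$.

It remains to pass to a fixed initial state $z$. The set of terms $t^s(\ln t)^l$ does not depend on $P_0$. By the Banach--Steinhaus theorem, their coefficients are distributions $c_{s,l}(z)$, and the remainder is $O(t^{-N})$ as a distribution in $z$. Termwise differentiation gives $Lc_{s,l}=(s+1)c_{s+1,l}+(l+1)c_{s+1,l+1}$. By induction and hypoellipticity, the coefficients are smooth. After a truncation at high order, $\partial_t-L$ maps the remainder to a smooth function that is $O(t^{-N})$ with all its derivatives. The local hypoelliptic estimate on unit time intervals then bounds the remainder and its derivatives pointwise.

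We have proved the following result.

\begin{theorem}\label{thm1}
Let $F$ be admissible, and let the oscillator (\ref{model}) start at $z\ne0$. As $t\to\infty$,
\begin{equation}
\av F\sim 2^\gamma\frac{\Gamma(\frac{\delta+\gamma}2)}{\Gamma(\frac\delta2)}\,\Pi\varphi_0\;t^{\gamma/2}
+\sum_{j\ge1}\sum_{l=0}^{l_j}c_{jl}(z)\,t^{\frac\gamma2-\frac j{2n-2}}(\ln t)^l .
\label{full}
\end{equation}
The $l_j$ are finite and the $c_{jl}$ are smooth. The expansion holds to all orders, locally uniformly in $z$, and may be differentiated termwise in $t$.
\end{theorem}

The first term is the prediction of Ref.~\cite{MM}.

\section{The degenerate oscillator}
\label{sec:deg}

We now take ${\mathcal U}=x^{2n}/2n$. Equation~(\ref{coords}) then holds for all $z\ne0$, with $\Omega=\Omega_0r$, $\mu=\mu_0r^{\delta-1}$, and $a,b$ independent of $r$.

The operator $A$ raises the degree in $r$ by one and reverses parity in $v$. The operator $S$ lowers the degree by two and preserves parity. The series of Sec.~\ref{sec:poisson} therefore proceed in steps of $r^{-3}$, with terms alternately even and odd in $v$. Odd terms have zero mean, and they do not contribute to the flux (\ref{flux}) because $a$ is odd. Likewise, the correction of order $r^{-3}$ in Eq.~(\ref{ansatz}) is odd, and the next one is of order $r^{-6}$.

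\subsection{Two Poisson equations}

For $\alpha\ge0$, the equation $L\phi_\alpha=r^{2\alpha}$ has a solution
\begin{equation}
\phi_\alpha=\frac{r^{2\alpha+2}}{(2\alpha+2)(2\alpha+\delta)}+r^{2\alpha-1}\psi_\alpha(\theta)+O(r^{2\alpha-4+\varepsilon}),
\label{phia}
\end{equation}
with $\psi_\alpha$ odd in $v$. To see this, note that the flux of the formal series consists of terms of degree $2\alpha+\delta-3j$ with $j$ even. The integral of the residual is the constant term of this flux. A multiple of $H$ is thus needed only if $2\alpha+\delta=3j$ with $j\ge2$, and then $H$ belongs to the remainder.

Put $u_1=\phi_0$. No logarithm occurs in this case, so
\begin{equation}
Lu_1=1,\qquad u_1=\bar u+w,\qquad \bar u=\frac{r^2}{2\delta},\qquad w=\frac{\psi_0(\theta)}{r}+O(r^{-4}).
\label{u1}
\end{equation}
By Proposition~\ref{prop2}, these conditions determine $u_1$. The function $Lw=1-S\bar u$ is bounded, is even in $v$, and has zero mean on every energy shell. The key identity is
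\begin{equation}
\kappa:=-\lim_{R\to\infty}\int_{r\le R}w=\frac\D2\int x^2(\partial_vw)^2\,\dd x\,\dd v>0 .
\label{kappa}
\end{equation}

To prove it, let $\zeta=\zeta(r/R)$ be a cutoff equal to $1$ for $r\le R$ and to $0$ for $r\ge2R$. We evaluate $\int\zeta wLw$ in two ways:
\[
-\frac\D2\int\zeta(Bw)^2+\frac12\int w^2S\zeta=\int\zeta w-\int\zeta wS\bar u .
\]
The second term on the left is $O(R^{\delta-4})$, and $\delta\le3$. On the right, $\int wS(\zeta\bar u)=\int\zeta\bar u\,Lw=0$. The difference $S(\zeta\bar u)-\zeta S\bar u$ is bounded, even in $v$, and supported in $\Sigma_R$. By Eq.~(\ref{u1}), its integral against $w$ is also $O(R^{\delta-4})$. Letting $R\to\infty$ proves the equality in Eq.~(\ref{kappa}).

If $\kappa$ were zero, $w$ would not depend on $v$, and $Lw=vw'(x)$ would be odd in $v$. Being also even, $Lw$ would vanish. This is impossible, since $1-S\bar u=1$ at $x=0$. Hence $\kappa>0$.

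Next we solve $Lu_2=u_1$. The flux of the formal series equals $\int_{r\le R}\bar u+O(R^{\delta-4})$. The integral of the residual is therefore $\kappa$, and Eq.~(\ref{fluxH}) gives
\begin{equation}
u_2=\frac{r^4}{8\delta(\delta+2)}+r\,\tilde\psi(\theta)+c_HH_0+O(r^{-2}),\qquad
c_H=\begin{cases}\kappa/(2\nu\mu_0),&\nu\ne0,\\ -\kappa/\mu_0,&\nu=0,\end{cases}
\label{u2}
\end{equation}
with $\tilde\psi$ odd in $v$. This determines $u_2$. We also define
\begin{equation}
\Theta=\frac{\kappa}{2^{\delta-1}\Gamma(\delta/2)\,\mu_0}=k_n\,\D^{-(2+\delta)/6}.
\label{Theta}
\end{equation}
The second form follows by rescaling $\D$ to $1$, and $k_n>0$ is a pure number.

\subsection{Moments of the energy}

The expansion is known to exist, so its coefficients can be identified with $\lambda$ real and positive. Let $P_0$ be a probability density, and write $U_i=(u_i,P_0)$. Green's formula gives $\lambda(\phi,\hat P)=(\phi,P_0)+(L\phi,\hat P)$ for $\phi$ of polynomial growth. With $\phi=1,u_1,u_2$, we obtain the exact relation
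\begin{equation}
\lambda^3(u_2,\hat P)=1+\lambda U_1+\lambda^2U_2 .
\label{exact}
\end{equation}

We evaluate the left side from Eqs.~(\ref{structure}) and (\ref{u2}). Products of an odd term with a radial term integrate to zero. The other products involving corrections are covered by Eq.~(\ref{size}) with $\gamma=-2$. The terms $\ell_e$ and $\ell_{P_0}$, and the removal of $\chi$, contribute $\Ot(\lambda^{\nu_-})$. Using Eq.~(\ref{momG}), we find
\[
\lambda^3(u_2,\hat P)={\mathcal C}(\lambda)\left[1+\lambda^3c_H(H_0,G_0)\right]+\Ot(\lambda^{3+\nu_-}).
\]
For $\nu\ne0$, Eq.~(\ref{momG}) also gives $c_H(H_0,G_0)=-\Theta\,\Gamma(-\nu)\lambda^{\nu-1}$. Comparison with Eq.~(\ref{exact}) yields
\begin{equation}
{\mathcal C}(\lambda)=1+\lambda U_1+\lambda^2U_2+\Theta\,\Gamma(-\nu)\,\lambda^{2+\nu}+\Ot(\lambda^{3+\nu_-}).
\label{Cexp}
\end{equation}
For $\nu=0$ we differentiate Eq.~(\ref{momG}) at $\gamma=0$. The fourth term becomes $\Theta\lambda^2[\ln(4/\lambda)-2\gamma_E]$, where $\gamma_E$ is Euler's constant.

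Let $p\ge1$ be an integer and $\alpha=pn/(n-1)>1$, so that $E^p=(\sigma/4)^\alpha r^{2\alpha}$. We have $(r^{2\alpha},\hat P)=\lambda(\phi_\alpha,\hat P)-(\phi_\alpha,P_0)$. The same estimates, applied to Eq.~(\ref{phia}), give
\[
(r^{2\alpha},\hat P)={\mathcal C}(\lambda)\,(r^{2\alpha},G_0)-(\phi_\alpha,P_0)
+O\left(\lambda^{2-\alpha-\varepsilon}+\lambda^{1+\nu_--\varepsilon}\right).
\]
We insert Eqs.~(\ref{momG}) and (\ref{Cexp}). The total error is $O(\lambda^{2-\alpha+\nu_--\varepsilon})$. The rule (\ref{rule}) annihilates the constant. Since $P_0$ is arbitrary, we reach the following result.

\begin{theorem}\label{thm2}
Let ${\mathcal U}=x^{2n}/2n$, let $p\ge1$ be an integer, and put $\alpha=pn/(n-1)$ and $D_p=\sigma^\alpha\,\Gamma(\frac\delta2+\alpha)/\Gamma(\frac\delta2)$. For $n\ne3$, $z\ne0$ and every $\varepsilon>0$,
\begin{eqnarray}
\av{E^p}&=&D_p\Big[t^\alpha+\alpha\,u_1(z)\,t^{\alpha-1}+\alpha(\alpha-1)\,u_2(z)\,t^{\alpha-2}\nonumber\\
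&&\qquad+\;\Theta\,\frac{\Gamma(-\nu)\Gamma(\alpha+1)}{\Gamma(\alpha-1-\nu)}\,t^{\alpha-2-\nu}\Big]+O(t^{\alpha-3-\nu_-+\varepsilon}),
\label{moments}
\end{eqnarray}
with $\Theta>0$ given by Eq.~(\ref{Theta}). For $n=3$, the last term in the bracket is replaced by
\[
\alpha(\alpha-1)\,\Theta\,t^{\alpha-2}\left[\ln4t-2\gamma_E-\frac{\Gamma'(\alpha-1)}{\Gamma(\alpha-1)}\right].
\]
\end{theorem}

The first correction is the shift $t\to t+u_1(z)$, common to all moments. For the mean energy, $\alpha=\frac32+\nu$, so that
\[
\alpha-2-\nu=-\tfrac12\qquad\hbox{for every }n.
\]
The term $t^{-1/2}$ is negative for $n=2$, where Eq.~(\ref{moments}) reduces to Eq.~(\ref{cubic}). It is positive for $n\ge4$. For $n=3$ it is enhanced to $\frac34D_1\Theta\,t^{-1/2}\ln t$. For $n\ge3$ the remainder is $O(t^{-3/2+\varepsilon})$.

This term is non-perturbative. Its amplitude is set by the integral (\ref{kappa}), which converges at large $r$ and involves energies at which the angle is not a fast variable.

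\subsection{Position, velocity and equipartition}

We have $LE=\D x^2/2$, $Lx^2=2xv$ and $L(xv)=v^2-x^{2n}$. Hence, exactly,
\[
\av{x^2}=\frac2\D\frac{\dd\av E}{\dd t},\qquad
\av{v^2}-\av{x^{2n}}=\frac1\D\frac{\dd^3\av E}{\dd t^3},\qquad
\av{v^2}=\frac{2n}{n+1}\av E+\frac{1}{(n+1)\D}\frac{\dd^3\av E}{\dd t^3}.
\]
The corrections for the position and the velocity follow by differentiating Eq.~(\ref{moments}), as Theorem~\ref{thm1} allows. For the cubic oscillator, the third derivative kills the first three terms of Eq.~(\ref{cubic}). The leading violation of equipartition is then the non-perturbative term itself, and it is the same for all initial states:
\begin{equation}
\av{v^2}-\av{x^4}=\frac{15D_1\Theta}{2\D}\,t^{-7/2}+O(t^{-4+\varepsilon}).
\end{equation}

\section{The Duffing oscillator}
\label{sec:duff}

Finally, let ${\mathcal U}=\omega^2x^2/2+x^4/4$, so that $\delta=3$ and $E\propto r^4$. Define $J_k(E)=\oint x^kv\,\dd x$. On functions of $E$ at high energy,
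\[
\Pi S=\frac{\D}{2J_0'}\,\partial_E\,J_2\,\partial_E ,
\]
and $\Pi S\bar u=1$ is solved by $\bar u'(E)=2J_0/(\D J_2)$.

Consider the orbit $E=1$ at $\omega=0$, with period $T$. On it, $x^4$ has mean $4/3$ and $x^2$ has mean
\[
m=\frac{16\pi^2}{\Gamma(1/4)^4}\simeq0.9139 .
\]
From $\partial J_k/\partial\omega^2=-\frac12\oint x^{k+2}\dd t$ and scaling, we obtain
\[
J_0=T\left[\tfrac43E^{3/4}-\tfrac m2\omega^2E^{1/4}+O(E^{-1/4})\right],\qquad
J_2=T\left[\tfrac{4m}5E^{5/4}-\tfrac23\omega^2E^{3/4}+O(E^{1/4})\right].
\]
Therefore
\begin{equation}
\bar u=\frac{20}{3m\D}\left[E^{1/2}+\frac{\omega^2}2\left(\frac5{6m}-\frac{3m}8\right)\ln E\right]+O(1).
\label{ubar}
\end{equation}

The function $L\bar u-1$ is bounded and has zero mean. Section~\ref{sec:poisson} thus gives an exact solution of $Lu=1$ with $u-\bar u=O(r^{-1+\varepsilon})$. For a smooth initial density $P_0$, Green's formula gives $\av u=(u,P_0)+t$.

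In the following averages, $E^{1/2}$ and $\ln E$ are extended smoothly to low energies through $\rho$. The density $P_t$ stays bounded in $L^1$ and $L^\infty$, so bounded or square-integrable terms have bounded averages. Theorem~\ref{thm1} shows that $\av{\rho^{\pm1}}$ is of order $t^{\pm1/2}$. Jensen's inequality, applied to both averages, gives $\av{\ln E}=2\ln t+O(1)$. Equation~(\ref{ubar}) then yields
\[
\av{E^{1/2}}=\frac{3m\D}{20}\,t-\omega^2\left(\frac5{6m}-\frac{3m}8\right)\ln t+O(1).
\]

At high energy we can write $x^2-\Pi x^2=A\psi$ with $\psi=O(r)$. Then $x^2=mE^{1/2}+L\psi+O(1)$, and $\av\psi=O(t^{1/2})$. We integrate $\dd\av E/\dd t=\D\av{x^2}/2$ in time. Since $P_0$ is arbitrary, the result identifies the coefficients in Eq.~(\ref{full}).

\begin{theorem}\label{thm3}
For the Duffing oscillator and every initial state $z\ne0$,
\begin{equation}
\av E=\frac{3m^2}{80}\,\D^2t^2-\left(\frac5{12}-\frac{3m^2}{16}\right)\omega^2\D\,t\ln t+O(t).
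\end{equation}
\end{theorem}

Numerically, $\av E\simeq0.0313\,\D^2t^2-0.2601\,\omega^2\D\,t\ln t$. The first coefficient is that of Ref.~\cite{MM}. The second is independent of the initial state, and this term eventually dominates any shift of time.

\section{Conclusion}
\label{sec:conc}

The white-noise scaling laws of Ref.~\cite{MM} are the first terms of complete asymptotic expansions. We have found three sources of corrections. The initial state shifts the origin of time. Lower powers in the potential can produce logarithms, such as the $t\ln t$ term of the Duffing oscillator. The failure of averaging at low energy produces a $t^{-1/2}$ term in the mean energy of every pure power oscillator.

The functions $u_1$, $u_2$ and the number $k_n$ are determined by Poisson equations. We have proved that $k_n>0$, but have not evaluated it in closed form. Colored noise is not covered by our proofs.

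\appendix

\section{Resolvent estimates}
\label{appA}

Let $g=(\lambda-L)f$. For a real cutoff $\zeta$ with compact support away from the origin,
\begin{equation}
{\rm Re}\int\zeta^2f^*g={\rm Re}\,\lambda\,\|\zeta f\|^2+\frac\D2\|B(\zeta f)\|^2-\frac\D2\|fB\zeta\|^2+\int\zeta(A\zeta)|f|^2 .
\label{energy}
\end{equation}
The fields $A$ and $B$ vanish at the origin. For a cutoff that removes a shrinking disc, $A\zeta$, $B\zeta$ and $B^2\zeta$ therefore stay bounded on a shrinking support. It follows that $Bf\in L^2_{\rm loc}$, and that $\zeta f\to f$ and $L(\zeta f)\to Lf$ in $L^2_{\rm loc}$. This justifies Green's formula at the origin, and extends Eq.~(\ref{gap}) to our class of functions.

Let $f,g\in L^2$ and ${\rm Re}\,\lambda\ge0$. Let $V(\rho)>0$ be a bounded weight with $|\rho V'|\le CV$. Removing a cutoff at infinity gives
\begin{equation}
{\rm Re}\,\lambda\,\|f\|^2+\frac\D2\|Bf\|^2={\rm Re}\int f^*g,\qquad
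\|VBf\|\le C\left(\|Vf/\rho\|+\|V\rho g\|\right).
\label{energy2}
\end{equation}

Next, apply Eq.~(\ref{gap}) to $\zeta(\rho/R)f$, with $\lambda-L_0=\lambda-L-qB$. Since $|q|\le C\rho^2$ and $|B\zeta|\le C/R$, we obtain, for large $R$,
\begin{equation}
\|f\|_{\rho\le R}\le C\left(\|g\|+R^2\|Bf\|+R\,\|f\|_{\Sigma_R}\right).
\label{core}
\end{equation}

At high energy we use H\"ormander's inequality (Ref.~\cite{Hor}, Sec.~3). Suppose that smooth real fields $X_0,X_1$ and their brackets span the tangent space near a compact set. Then there is $s_0>0$ such that every smooth $\phi$ supported in this set, with $X_0\phi=g_0+X_1g_1$, satisfies
\begin{equation}
\|\phi\|_{H^{s_0}}\le C\left(\|\phi\|+\|X_1\phi\|+\|g_0\|+\|g_1\|\right).
\label{horm}
\end{equation}

\begin{lemma}\label{lem}
Let $\Sigma_R'=\{R/2\le r\le4R\}$ and
${\mathcal N}=\|f\|_{\Sigma_R'}+R\|Bf\|_{\Sigma_R'}+R^2\|g\|_{\Sigma_R'}$.
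For each $\varepsilon>0$ there is $C_\varepsilon$ such that $R\ge C_\varepsilon(1+|\lambda|)$ implies $\|f-\Pi f\|_{\Sigma_R}\le\varepsilon{\mathcal N}$. If also $|\lambda|R^2\ge C_\varepsilon$, then $\|f\|_{\Sigma_R}\le\varepsilon{\mathcal N}$.
\end{lemma}

\emph{Proof.} Put $x=R^\beta\tilde x$ and $v=R^{n\beta}\tilde v$, which maps $\Sigma_R'$ into a fixed compact set away from the origin. All $L^2$ norms change by a common factor, which we drop. With $X_0=\tilde v\partial_{\tilde x}$ and $X_1=\tilde x\partial_{\tilde v}=RB$, the equation becomes
\[
X_0f=R^{-2}q\,X_1f+R^{-1}(\lambda f-g)-\tfrac\D2R^{-3}X_1^2f ,
\]
and $R^{-2}q$ is bounded. Let $\zeta(r/R)$ equal $1$ on $\Sigma_R$ and be supported in $\Sigma_R'$. Equation~(\ref{horm}) gives $\|\zeta f\|_{H^{s_0}}\le C{\mathcal N}$, uniformly in $R$. We may compute Sobolev norms in the coordinates $(r/R,\theta)$, in which $\Pi$ is bounded.

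For a test function $\phi$, write $\zeta(\phi-\Pi\phi)=A\psi$, with $\|\psi\|+R\|B\psi\|\le C\|\phi\|_{H^1}/R$. Pairing the equation with $\psi$ gives
\[
\|\zeta(f-\Pi f)\|_{H^{-1}}\le C(1+|\lambda|){\mathcal N}/R .
\]
Pairing it with $\zeta\Pi\phi$, which $A$ annihilates, gives $\|\zeta\Pi f\|_{H^{-1}}\le C{\mathcal N}/(|\lambda|R^2)$. Interpolation between $H^{-1}$ and $H^{s_0}$ proves both claims. $\square$

\emph{Proof of Proposition~\ref{prop1}.} Let $f=(\lambda-L)^{-1}g\in L^2$ and $R_0=C(|\lambda|+|\lambda|^{-1})$, with $C$ large depending on $\varepsilon$. We sum Lemma~\ref{lem} over dyadic shells with the weight $V/\rho$ and absorb the small term in $f$:
\begin{equation}
\|Vf/\rho\|\le2\|Vf/\rho\|_{\rho\le R_0}+C\varepsilon\left(\|VBf\|+\|V\rho g\|\right).
\label{far}
\end{equation}
Here $C$ depends only on the bound for $|\rho V'|/V$.

First take $V=\min(1,\rho^3/R_1^3)$ with $R_1\ge R_0$. Then
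\[
\|f/\rho\|_{\rho\ge R_1}\le2R_0^2R_1^{-3}\|f\|_{\rho\le R_0}+\|Bf\|+\|\rho g\| .
\]
Insert this in Eq.~(\ref{core}) at $R=R_1$. The term $\|f\|_{\rho\le R_0}$ appears with the factor $CR_0^2/R_1$, so it is absorbed if $R_1$ is a large multiple of $R_0^2$. We obtain $\|f/\rho\|\le CR_1^2(\|Bf\|+\|\rho g\|)$. By Eq.~(\ref{energy2}), $\|Bf\|^2\le C\|\rho g\|\,\|f/\rho\|$. Hence $\|f/\rho\|\le CR_1^4\|\rho g\|$.

Now take $V=\min(\rho,\Lambda)^{k+1}$. For small $\varepsilon$, Eq.~(\ref{energy2}) allows us to absorb $\|VBf\|$ in Eq.~(\ref{far}). Letting $\Lambda\to\infty$ gives
\[
\|f\|_k\le CR_0^{k+1}\|f/\rho\|+C\|g\|_{k+2},
\]
which proves the proposition. $\square$

\section{Solution of the Poisson equation}
\label{appB}

We prove Proposition~\ref{prop2}. At high energy, let $\bar f=\Pi(a^2f)/\Pi a^2$. In $L^2(\dd\theta)$, the difference $f-\bar f$ is bounded by a multiple of $f-\Pi f$. Inserting $f=\bar f+(f-\bar f)$ in $\Pi(aBf)$ and integrating by parts in $\theta$ gives
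\begin{equation}
\left|\bar f'-\frac{\Pi(aBf)}{\Pi a^2}\right|\le\frac Cr\left(\Pi|f-\Pi f|^2\right)^{1/2}.
\label{ode}
\end{equation}

\emph{A Poincar\'e inequality.} We claim that, when $\|f\|_{-2}<\infty$,
\begin{equation}
\inf_c\|f-c\|_{-2}\le C\left(\|Bf\|+\|Lf\|\right).
\label{poinc}
\end{equation}
Since $\delta<4$, Hardy's inequality bounds $\rho^{-2}\bar f$ on $\{r\ge R\}$ by $\rho^{-1}\bar f'$ on that set and $\rho^{-2}\bar f$ on $\Sigma_R$. The constant is independent of $R$. We use Eq.~(\ref{ode}), bound $f-\Pi f$ by Lemma~\ref{lem} with $\lambda=0$, and absorb the small term. Together with Eq.~(\ref{core}), this gives, for one large $R$,
\begin{equation}
\|f\|_{-2}\le C\left(\|f\|_{\Sigma_{2R}}+\|Bf\|+\|Lf\|\right).
\label{fred}
\end{equation}

If Eq.~(\ref{poinc}) failed, there would be functions $f_i$ with $\|f_i\|_{-2}=1$, orthogonal to the constants for this norm, and with $\|Bf_i\|+\|Lf_i\|\to0$. By Eq.~(\ref{horm}), a subsequence converges in $L^2(\Sigma_{2R})$. By Eq.~(\ref{fred}), it converges for $\|\cdot\|_{-2}$. The limit is annihilated by $x\partial_v$ and $v\partial_x$, so it is constant. This is a contradiction.

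\emph{Existence.} For $\lambda>0$ let $f_\lambda=(\lambda-L)^{-1}g$. Since $e^{tL}$ is a contraction, $\|Lf_\lambda\|\le2\|g\|$. Using $\int g=0$, Eq.~(\ref{energy2}) and Eq.~(\ref{poinc}), we find
\[
\lambda\|f_\lambda\|^2+\frac\D2\|Bf_\lambda\|^2\le\|g\|_2\inf_c\|f_\lambda-c\|_{-2}\le C\|g\|_2\left(\|Bf_\lambda\|+\|g\|\right).
\]
Thus $\lambda f_\lambda\to0$ as $\lambda\to0$, and $c_\lambda-f_\lambda$ is bounded for $\|\cdot\|_{-2}$, with suitable constants $c_\lambda$. Any weak limit solves $Lf=g$. It is smooth for $z\ne0$ by hypoellipticity.

\emph{Decay and uniqueness.} Let $f$ be any solution of polynomial growth. Equation~(\ref{flux}) and $\int g=0$ give $\Pi(aBf)=O(r^{-k-1})$. Let $o_j$ be the root-mean-square deviation of $f$ from its mean on $\{2^j\le r\le2^{j+2}\}$.

We apply Lemma~\ref{lem} to $f$ minus a constant, and bound $Bf$ by Eq.~(\ref{energy}) with a radial cutoff. This bounds $f-\Pi f$, and Eq.~(\ref{ode}) then bounds the variation of $\bar f$. For any $\varepsilon>0$ and all large $j$, we obtain
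\[
o_j\le\varepsilon\sum_{|i-j|\le2}o_i+O(2^{-jk}).
\]
The $o_j$ grow at most exponentially. With $\varepsilon$ small, iteration therefore gives $o_j=O(2^{-jk})$. Hence $f-c=O(r^{-k})$ for some constant $c$.

If $g=0$, Eq.~(\ref{energy2}) applied to $f-c$ gives $Bf=0$. Then $Af=0$ as well, and $f$ is constant. $\square$

\end{document}
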